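# Black hole–neutron star quasiequilibria beyond conformal flatness in the moving-puncture framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate quasiequilibrium states of a nonspinning black hole and an irrotational neutron star with a conformally curved puncture metric. The free data combine a boosted maximal slice of each body with a closed-form interaction term. A variational principle fixes all remaining parameters, including the center of mass, and the sequences obey the first law exactly. Let $m_0$, $\nu$ and $\Omega$ be the total mass, symmetric mass ratio and angular velocity, and let $v=(m_0\Omega)^{1/3}$. We show that (i) the binding energy and angular momentum have relative error $O(\nu v^6)$, so that they are correct through second post-Newtonian order and geodesic in the test-mass limit, and (ii) with an explicit radial momentum, the eccentricity is $O(\nu v^6)$ without trial evolutions. For conformally flat quasiequilibria, both errors are of order $v^2$. These orders are derived by matched asymptotic expansion at fixed stellar compactness and hold up to logarithms. No numerical solutions are presented.

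## I. INTRODUCTION

Black hole–neutron star (BH-NS) binaries are targets of ground-based gravitational-wave detectors and candidate progenitors of short gamma-ray bursts [1]. Their late inspiral and merger must be simulated numerically. The simulations require initial data that describe a nearly circular orbit.

Kyutoku, Shibata and Taniguchi (KST) [2] computed such data in the moving-puncture framework [3], assuming a conformally flat three-metric. They found no physical condition that singles out the center of mass. Two candidates, the dipole and $\beta^\varphi$ conditions, gave an angular momentum about 2% below the third post-Newtonian (3PN) value. Their "3PN-J" condition imposes that value by hand. It roughly halved eccentricities of 0.05–0.08.

Later work relies mainly on trial evolutions [4,5]. In the puncture framework, five iterations reduced the eccentricity of a nonspinning model from 0.04 to 0.0005 [5]. That paper left open how best to choose the rotation axis and the mass parameter of the lapse. Recent BH-NS quasiequilibrium codes still assume conformal flatness [6]. The standard noniterative prescription for BH-BH punctures inserts post-Newtonian (PN) momenta into conformally flat data [7].

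Conformally curved data exist in other settings. Waveless formulations solve for the full metric of NS-NS binaries [8]. They divide by the lapse, which for a quasiequilibrium puncture cannot be positive everywhere [9]. For BH-BH binaries, the PN transverse-traceless (TT) metric has been used with orbital parameters taken from PN theory [10]. Boosted single-body solutions have been superposed without imposing quasiequilibrium [11]. We borrow from the last two approaches and from the effective-potential method [12].

The purpose of this paper is to construct BH-NS quasiequilibria that have no adjustable axis, satisfy the first law, and are accurate through 2PN order for strongly self-gravitating bodies. We know of no earlier BH-NS formulation, with punctures or excision, that has this accuracy.

Section II gives the formulation. Section III evaluates the energy of the data. Section IV derives the sequences and the eccentricity and compares them with conformally flat data. Section V is a summary.

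We set $G=c=1$. The BH is body 1 and the NS is body 2, with masses in isolation $m_1\ge m_2$. We write $m_0=m_1+m_2$, $X_A=m_A/m_0$, $\nu=X_1X_2$ and $\mu=\nu m_0$. The flat metric is $f_{ij}$, and STF denotes the symmetric tracefree part.

## II. FORMULATION

### A. Boosted maximal slices of a single body

In isolation, either body has a static metric

$$ds^2=-\alpha_0^2dt^2+\psi_0^4f_{ij}dy^idy^j .$$

Let $m$ be its mass and $r=|\mathbf y|$. For the BH, $r\to0$ is a second asymptotic end, with radial coordinate $r'=m^2/4r$. Fix a unit vector $\mathbf b$.

Maximal slices of asymptotically flat spacetimes are well studied [13]. We include a short existence proof because we need the symmetry and the falloff.

**Lemma 1.** *For small rapidity $\lambda$ there is a smooth family of maximal slices $\Sigma_\lambda$ with $\Sigma_0=\{t=0\}$ and*

$$t=-(\tanh\lambda)\,\mathbf b\cdot\mathbf y+O(1)\qquad(r\to\infty).$$

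*For the BH, $t=O(r'^{-2})$ at the second end. Each slice is axisymmetric about $\mathbf b$ and invariant under $\Theta:(t,\mathbf y)\mapsto(-t,-\mathbf y)$.*

*Proof.* Choose a future timelike vector field that respects spherical symmetry and time reflection. Take it to be $\partial_t$ for the NS, and $\pm\partial_t$ away from the throat for the BH. Write the slice as a graph over $\Sigma_0$ along this field.

Let the height be $-(\tanh\lambda)\mathbf b\cdot\mathbf y$, cut off at small $r$, plus a function $\sigma$ that is odd in $\mathbf y$. In weighted Hölder norms with two derivatives, take $\sigma=O(1)$ at the outer end and $\sigma=O(r'^{-3/2})$ at the inner end. The mean curvature is then a smooth map of $(\lambda,\sigma)$ into odd functions that fall off two powers faster.

At $(0,0)$, its linearization acts on the normal displacement as $-D^2+4\pi(\rho_H+S)$. Here $\rho_H$ and $S$ are the energy density and the trace of the stress. On odd functions, the asymptotic exponents of this operator are $l$ and $-l-1$ with $l$ odd. None lies in $(-2,1)$, an interval that contains both weights and their duals.

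The operator is therefore Fredholm, and its kernel and cokernel consist of decaying solutions. These vanish by the maximum principle. The implicit function theorem gives $\sigma$, and uniqueness gives the axisymmetry. At the inner end the nonlinear terms decay faster than the linear ones, so $\sigma$ has the next available exponent, $-2$. ∎

We carry the coordinates $y^i$ from slice to slice along the normals, with normal speed $N$. Then $\partial_\lambda\gamma_{ij}=-2NK_{ij}$, and $\det\gamma_{ij}$ is independent of $\lambda$ because $K=0$. We may thus write

$$\gamma_{ij}=\psi_0^4\,(f_{ij}+q^\lambda_{ij}),\qquad K_{ij}=\psi_0^{-2}\hat A^\lambda_{ij}. \tag{1}$$

The Arnowitt-Deser-Misner (ADM) energy and momentum are $m\cosh\lambda$ and $m\,\mathbf b\sinh\lambda$.

At infinity, $N=O(r)$ and $K_{ij}=O(r^{-2})$, so $q^\lambda=O(1/r)$. At the puncture, the same reasoning gives $q^\lambda=O(r^6)$. By symmetry, all the slices contain the surface $t=0$, $\mathbf b\cdot\mathbf y=0$. Hence $N$ vanishes there, and

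$$q^\lambda_{ij}=0\quad\text{on}\quad\mathbf b\cdot\mathbf y=0. \tag{2}$$

The leading terms are explicit. At $\lambda=0$, the function $F=\psi_0N$ solves $\Delta F=2\pi\psi_0^4(\rho_H+2S)F$ with $F\to-\mathbf b\cdot\mathbf y$. The evolution equations for $K_{ij}$ and $\gamma_{ij}$ give

$$\begin{aligned}\hat A^\lambda_{ij}&=\lambda\,[\,6\,\partial_iF\partial_j\psi_0-F\partial_i\partial_j\psi_0-\psi_0\partial_i\partial_jF\,]^{\rm STF}+O(\lambda^3),\\ q^\lambda_{ij}&=-\lambda F\psi_0^{-7}\hat A^\lambda_{ij}+O(\lambda^4).\end{aligned}\tag{3}$$

For the BH, $F=-\mathbf b\cdot\mathbf y$, and the first line is the Bowen-York tensor with momentum $m\lambda\mathbf b$. Outside the NS, $F$ has an additional $O(r^{-2})$ term.

For either body, put $\hat{\mathbf y}=\mathbf y/r$ and $u=\mathbf b\cdot\hat{\mathbf y}$. The leading far field is

$$q^\lambda_{ij}\simeq\frac{3m\lambda^2}{2r}\,[2u\,\hat y_ib_j+u^2\hat y_i\hat y_j]^{\rm STF}=m\lambda^2\Big[\frac{4b_ib_j}{r}-\partial_i\Big(4u\,b_j+\frac{u^2}{2}\hat y_j\Big)\Big]^{\rm STF}. \tag{4}$$

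The second form follows from $\partial_iu=(b_i-u\hat y_i)/r$.

**Lemma 2.** *Let isolated data satisfy the constraints and differ from (1) by a relative amount $\epsilon$. Suppose they have the same baryon mass $M_B$ (NS) or the same ADM mass $M_+$ at the second end (BH). Then their energy and momentum obey $E^2-\mathbf p^2=m^2[1+O(\epsilon^2)]$.*

*Proof.* Use the Killing vector $\partial_t$ as the lapse and shift in the Hamiltonian, with its surface terms [14]. Under this flow only the velocity potential changes, and it changes by a constant. Hamilton's equations therefore give

$$\cosh\lambda\;\delta E-\sinh\lambda\;\mathbf b\cdot\delta\mathbf p=\delta M_+\quad\text{or}\quad{\rm const}\times\delta M_B .$$

The right-hand side vanishes, so $\delta(E^2-\mathbf p^2)=0$. ∎

### B. Field equations in the moving-puncture framework

The fluid is barotropic and irrotational. We describe it by the conserved density $\rho_*=\rho w\psi^6$ and a potential $\Psi$ with $hu_i=\partial_i\Psi$. Here $h$ is the specific enthalpy and $w$ the Lorentz factor.

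The puncture is held at $\mathbf x_1$. The baryon mass and position of the NS are

$$M_B=\int\rho_*\,d^3x,\qquad\mathbf x_2=M_B^{-1}\int\rho_*\,\mathbf x\,d^3x .$$

Define

$$d=|\mathbf x_1-\mathbf x_2|,\quad\mathbf n=\frac{\mathbf x_1-\mathbf x_2}{d},\quad r_A=|\mathbf x-\mathbf x_A|,\quad\mathbf n_A=\frac{\mathbf x-\mathbf x_A}{r_A},\quad s=r_1+r_2+d .$$

We assume reflection symmetry about the orbital plane.

The free data depend on $\mathbf x_2$ and on a momentum parameter $\mathbf P$. For body $A$ with companion $B$, set

$$a_A=1+\frac{m_B}{2d},\qquad m_A\mathbf b_A\sinh\lambda_A=\pm\frac{\mathbf P}{a_A^2},\qquad\mathbf y=a_A^2(\mathbf x-\mathbf x_A), \tag{5}$$

with the upper sign for the BH. Define $q^{(A)}_{ij}=q^{\lambda_A}_{ij}(\mathbf y)$ and $\hat A^{(A)}_{ij}=a_A^6\hat A^{\lambda_A}_{ij}(\mathbf y)$. These are the data (1) in coordinates in which $\psi$ tends to $a_A$.

The interaction term is

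$$q^{\rm int}_{ij}=m_1m_2\Big[-\frac{8(n-n_1)_i(n+n_2)_j}{s^2}-\frac{4n_i(n_1-n_2)_j}{d^2}+\frac{8\varpi_i(n_1+n_2)_j}{d\,s^2}\Big]^{\rm STF}, \tag{6}$$

where $\boldsymbol\varpi$ is the part of $\mathbf x-\mathbf x_1$ orthogonal to $\mathbf n$.

At $\mathbf x_1$ we have $\mathbf n_2=\mathbf n$, $s=2d$ and $\boldsymbol\varpi=0$, so the bracket vanishes. The same happens at $\mathbf x_2$, where $\mathbf n_1=-\mathbf n$. Thus $q^{\rm int}=O(m_1m_2r_A/d^3)$ near either body. For $\mathbf P\perp\mathbf n$, Eq. (2) shows that $q^{(B)}$ also vanishes at $\mathbf x_A$.

Let $\chi$ be a smooth step that equals 0 below argument 1 and equals 1 above argument 2. Put $\chi_A=\chi(r_A/R_A)$, where $R_A$ is the isotropic radius of the isolated body, and put $L=d^2/m_0$. We choose

$$\begin{aligned}q_{ij}&=[1-\chi(r_1/L)]\,\big[\chi_2\,q^{(1)}_{ij}+\chi_1\,q^{(2)}_{ij}+\chi_1\chi_2\,q^{\rm int}_{ij}\big],\\ \tilde\gamma_{ij}&=(f_{ij}+q_{ij})/\det(f+q)^{1/3},\\ \hat A_{ij}&=[\hat A^{(1)}_{ij}+\hat A^{(2)}_{ij}]^{\rm STF}+(\tilde LW)_{ij}.\end{aligned}\tag{7}$$

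In the last line the trace is taken with $\tilde\gamma_{ij}$, and $(\tilde LW)_{ij}=2[\tilde D_iW_j]^{\rm STF}$.

The physical data are $\gamma_{ij}=\psi^4\tilde\gamma_{ij}$ and $K_{ij}=\psi^{-2}\hat A_{ij}$. The slice is maximal, and the constraints read

$$\mathcal C\equiv\tilde\Delta\psi-\tfrac18\tilde R\psi+\tfrac18\psi^{-7}\hat A_{ij}\hat A^{ij}+2\pi\psi^5\rho_H=0, \tag{8}$$

$$\mathcal C_i\equiv\tilde D^j\hat A_{ij}-8\pi\rho_*\partial_i\Psi=0. \tag{9}$$

Near the puncture, $\tilde\gamma_{ij}=f_{ij}+O(r_1^6)$ and $\hat A^{(1)}_{ij}$ is exactly divergence free. The usual ansatz therefore applies:

$$\psi=1+\frac{M_P}{2r_1}+\phi,\qquad\Phi\equiv\alpha\psi=1-\frac{M_\Phi}{r_1}+\eta .$$

The functions $\phi$, $\eta$ and $W_i$ are regular at the puncture and vanish at infinity.

### C. Global quantities and the variational principle

The data are conformally flat for $r_1>2L$. The ADM mass $M_0$, momentum $\mathbf P_{\rm ADM}$ and angular momentum $J$ are thus the standard surface integrals. The binding energy is $E_b=M_0-m_0$. We identify the BH mass with the mass of the second end, $M_+=M_P[1+\phi(\mathbf x_1)]$.

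**Definition.** *A quasiequilibrium is a stationary point of $M_0$ among solutions of (7)–(9) with $\mathbf P_{\rm ADM}=0$, $M_+=m_1$, and given $M_B$ and $J$.*

Introduce multipliers $\Phi$, $\beta^i$, $\Omega$, $\mathbf V$, $z$ and $C$. The functional to be made stationary is

$$\mathcal H=M_0-\Omega J-\mathbf V\cdot\mathbf P_{\rm ADM}-zM_+-CM_B+\int\Big(\frac{\Phi\,\mathcal C}{2\pi}+\frac{\beta^i\mathcal C_i}{8\pi}\Big)d^3x. \tag{10}$$

The surface terms at infinity cancel if $\Phi\to1$ and $\boldsymbol\beta\to\boldsymbol\xi\equiv\boldsymbol\Omega\times\mathbf x+\mathbf V$. The rotation axis, or center of mass, is the line on which $\boldsymbol\xi=0$.

The tangent to a sequence with fixed $m_1$ and $M_B$ is an admissible variation. It preserves the constraints and $\mathbf P_{\rm ADM}=0$. Evaluating $\delta\mathcal H=0$ on it gives the exact first law

$$dM_0=\Omega\,dJ. \tag{11}$$

At fixed $\rho_*$ and $\Psi$, one has $\partial(\psi^5\rho_H)/\partial\psi=-\psi^4(\rho_H+2S)$. Varying $\psi$ and $W_i$ therefore yields

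$$\tilde\Delta\Phi=\Phi\big[\tfrac18\tilde R+\tfrac78\psi^{-8}\hat A_{ij}\hat A^{ij}+2\pi\psi^4(\rho_H+2S)\big], \tag{12}$$

$$\tilde D^j\big[(\tilde L\beta)_{ij}-2\Phi\psi^{-7}\hat A_{ij}\big]=0. \tag{13}$$

Neither equation contains $1/\alpha$.

### D. Hydrostatic equations and free parameters

Varying $\Psi$ and $\rho_*$ gives

$$\partial_i\Big[\rho_*\Big(\frac{\alpha\gamma^{ij}\partial_j\Psi}{hw}-\beta^i\Big)\Big]=0,\qquad\alpha hw-\beta^i\partial_i\Psi+\mathbf g\cdot(\mathbf x-\mathbf x_2)=C. \tag{14}$$

Here $\mathbf g=M_B^{-1}\partial\mathcal H/\partial\mathbf x_2$, and the derivative acts only on the free data. These are the usual irrotational equations with one additional uniform force, which is obtained by quadrature.

The variation of $\psi$ leaves the surface term $(1+\eta)\delta M_P+2M_\Phi\delta\phi$ at the puncture. It must equal $z\,\delta M_+$. Together with the variation of $\mathbf P$, this gives

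$$z=\frac{2M_\Phi}{M_P}=\frac{1+\eta(\mathbf x_1)}{1+\phi(\mathbf x_1)},\qquad\frac{\partial\mathcal H}{\partial\mathbf P}=0. \tag{15}$$

The first condition fixes $M_\Phi$ locally. It is the analog of the equality of Komar and ADM masses at BH-BH punctures [15]. The second fixes $\mathbf V$, and hence the center of mass.

The other parameters are fixed as in Ref. [2]. The two masses determine $M_P$ and $C$, the condition $\mathbf P_{\rm ADM}=0$ determines $\mathbf P$, and force balance in (14) relates $\Omega$ to $d$.

The principle also selects among the conditions of KST. Replace (7) by $q_{ij}=0$ and $\hat A=\hat A^{\rm BY}(\mathbf P)+\tilde LW$, where $\hat A^{\rm BY}$ is the Bowen-York tensor. Then $\mathbf g=0$, and (8), (9) and (12)–(14) become their equations.

Since $\delta\hat A^{\rm BY}$ is longitudinal, Eq. (13) implies

$$\frac{\partial\mathcal H}{\partial\mathbf P}\cdot\delta\mathbf P=\frac1{16\pi}\int(\tilde L\beta)^{ij}\delta\hat A^{\rm BY}_{ij}\,d^3x-\boldsymbol\xi(\mathbf x_1)\cdot\delta\mathbf P=-\boldsymbol\beta(\mathbf x_1)\cdot\delta\mathbf P .$$

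Its vanishing is the $\beta^\varphi$ condition.

Their virial condition follows as well. Rescaling the coordinates changes the asymptotic value of $\psi$ and leaves the stationary mass unchanged. The derivative of that mass with respect to the asymptotic value is the surface term $2(M_0-M_{\rm Komar})$, which must therefore vanish.

## III. METHOD OF EVALUATION

### A. Assumptions

The statements so far involve no PN approximation. To evaluate the energy we use matched asymptotic expansions, as is standard for strongly self-gravitating bodies [16]. We make the usual two assumptions.

1. The NS is stable, so its linear response to weak external fields is unique when its center is held fixed.
2. The solutions admit matched expansions in $v$ and in the mass ratio, which can be differentiated term by term with respect to the orbital parameters.

The compactness is fixed, so $R_A=O(m_A)$. Order symbols may hide logarithms.

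Let $M_0(d,J)$ be the stationary value when $d$ is also held fixed and $\mathbf P\perp\mathbf n$. The multiplier for $d$ adds a uniform force to $\mathbf g$. Quasiequilibria are the points where $\partial_dM_0=0$.

We take $m_0/d\sim v^2$ and $J\sim\mu dv$. The Newtonian, 1PN and 2PN energies then have orders $v^2$, $v^4$ and $v^6$. We compute $M_0$ up to $O(m_0v^8)$ and afterwards determine how the remainder depends on $\nu$.

### B. Body zones

In the zone $r_A\sim R_A$, expand the regular part of the exterior fields about $\mathbf x_A$.

**Zeroth order.** The ambient conformal factor is a constant $\bar a_A=a_A+O(v^4)$. The ambient conformal metric is flat, by (2) and (6). The body is therefore isolated in the coordinates $\bar a_A^2(\mathbf x-\mathbf x_A)$.

Its momentum $\mathbf p_A$ equals $\pm\mathbf P$ up to cross terms of the form $\int\hat A\,\partial q$ in (9). These have relative order $v^4$. Since $q^{(A)}=O(v^2)$ in the zone, the free data differ from the exact boosted data for $\bar a_A$ and $\mathbf p_A$ by $O(v^6)$. The cutoffs $\chi_A$ also change $q$ by only $O(v^6)$, because they multiply tensors that vanish at $\mathbf x_A$.

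The exact boosted fluid is stationary for the exact free data. By assumption 1, the actual fluid differs from it at the same small order. Lemma 2 now gives the local energy

$$E_A=\big(m_A^2+p_A^2/\bar a_A^4\big)^{1/2}, \tag{16}$$

with an error far below $m_0v^8$.

This solution is invariant under $\Theta$, which acts on the data as inversion combined with time reversal. It consequently has no mass dipole and no homogeneous $r^{-3}$ term, such as a spin, in $\hat A_{ij}$.

**First order.** The ambient quantities with one derivative are:

- $\partial\psi$, $\partial\alpha$ and $\mathbf g$, at most of order $v^4/m_0$;
- $\hat A$ and the symmetric part of $\partial\beta$, of order $v^5/m_0$;
- $\partial q$, of order $v^6/m_0$;
- the rotation of $\beta$, of order $\Omega=v^3/m_0$.

All of them are odd under $\Theta$, whereas $E_A$ and $\mathbf p_A$ are even. They therefore do not correct (16) at linear order.

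They can induce odd moments. The induced mass dipole is $O(mR^2\partial\psi)=O(m_0^2v^4)$. The induced $r^{-3}$ coefficients of $\hat A$ are $O(m_0^2v^5)$.

The last estimate uses irrotationality. Rotation about the center is a symmetry of the star at rest, and Eq. (14) shows that it produces no response there. The rotation thus acts only on the $O(v^2)$ distortion due to the boost.

**Remaining terms.** Each remaining correction has at least two powers of $R$. The largest contributions to $M_0$ at fixed $J$ are listed below.

| Origin | Contribution |
|---|---|
| Induced mass dipole | $mR^2(\partial\psi)^2$ |
| Quadrupole due to the boost | $mR^2v^2\,\partial^2\psi$ |
| $r^{-4}$ term of $\hat A$ | $mR^2v\,\partial\hat A$ |
| Induced spin | $mR^2v^2\Omega^2$ |
| Curvature of the ambient $\tilde\gamma_{ij}$ | $mR^2\partial^2q$ |

Each is $O(m_0v^8)$. A term $mR^2\partial^2\psi$ without velocities would be larger. By spherical symmetry it can contain only $\Delta\psi$, which is of higher order by the vacuum constraint.

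Finally, the $O(v^6)$ remnant of $q^{\rm int}$ in the zone does not couple to the body at rest, by Lemma 2. Its coupling to the moving body has a factor $v^2$, and is again $O(m_0v^8)$.

### C. Exterior region

To the required accuracy, the exterior therefore obeys the constraints for two point masses:

$$\begin{aligned}\tilde\Delta\psi-\tfrac18\tilde R\psi+\tfrac18\psi^{-7}\hat A_{ij}\hat A^{ij}&=-2\pi\sum_A\frac{E_A}{\bar a_A}\,\delta^3(\mathbf x-\mathbf x_A),\\ \tilde D^j\hat A_{ij}&=8\pi\sum_Ap_{Ai}\,\delta^3(\mathbf x-\mathbf x_A).\end{aligned}\tag{17}$$

We use the following published result [17]. Solve the point-mass constraints in the ADM transverse-traceless (ADMTT) gauge, with the TT metric given at leading order by

$$\Delta q^{\rm TT}_{ij}=-16\pi\mathcal S^{\rm TT}_{ij},\qquad\mathcal S_{ij}=\sum_A\frac{p_{Ai}p_{Aj}}{m_A}\delta^3(\mathbf x-\mathbf x_A)+\frac{\partial_iU\partial_jU}{4\pi}, \tag{18}$$

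where $U=\sum_Am_A/r_A$. The ADM energy through 2PN order is then $m_0+H_{\rm 2PN}$. For separation $r=m_0/\upsilon$ and opposite tangential momenta of magnitude $\mu p$,

$$\begin{aligned}\frac{H_{\rm 2PN}}{\mu}={}&\frac{p^2}{2}-\upsilon+\frac{3\nu-1}{8}p^4-\frac{3+\nu}{2}p^2\upsilon+\frac{\upsilon^2}{2}+\frac{1-5\nu+5\nu^2}{16}p^6\\&+\frac{5-20\nu-3\nu^2}{8}p^4\upsilon+\frac{5+8\nu}{2}p^2\upsilon^2-\frac{1+3\nu}{4}\upsilon^3.\end{aligned}\tag{19}$$

We must check that (7) solves (18) up to a change of coordinates.

The self terms of $\partial_iU\partial_jU$ are spherically symmetric and have no TT part. For the cross term we use Fock's identity $\Delta\ln s=1/(r_1r_2)$. The solution of (18) is thus the TT part of

$$\sum_A\frac{4p_{Ai}p_{Aj}}{m_Ar_A}-8m_1m_2\frac{\partial^2\ln s}{\partial x_1^i\partial x_2^j}. \tag{20}$$

By (4), the sum in (20) agrees with $q^{(1)}+q^{(2)}$ at order $v^4$, up to a trace and a symmetrized gradient. For the second term, differentiation gives

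$$\frac{\partial^2\ln s}{\partial x_1^i\partial x_2^j}=\frac{n_in_j-f_{ij}}{d\,s}+\frac{(n-n_1)_i(n+n_2)_j}{s^2}.$$

Using $\partial_i\varpi_j=f_{ij}-n_in_j$ and $\partial_is=(n_1+n_2)_i$, one finds

$$q^{\rm int}_{ij}=m_1m_2\Big[-8\frac{\partial^2\ln s}{\partial x_1^i\partial x_2^j}+2\partial_i\zeta_j\Big]^{\rm STF},\qquad\boldsymbol\zeta=-\frac{2(r_1-r_2)}{d^2}\mathbf n-\frac{4\boldsymbol\varpi}{d\,s}.$$

Hence a coordinate change of relative size $v^4$ brings our metric to the ADMTT form with the field (18). It maps $d$ to $r=d\,[1+O(v^4)]$ and leaves $M_0$ and $J$ unchanged.

Three differences from the calculation behind (19) remain.

1. The metric has additional $O(v^6)$ terms on the scale $d$. They couple to $\int\mathcal S=O(\mu v^2)$ and change $M_0$ by $O(m_0v^8)$.
2. The field momentum has a TT part of order $v^5/d$, and its flat trace is $O(v^7/d)$ because $K=0$. The TT part is orthogonal to the leading longitudinal part, which is $O(v^3/d)$. Their product therefore contributes only with a further factor $\psi-1=O(v^2)$. All these terms give $O(v^{10}d)=O(m_0v^8)$ in $M_0$. They give a relative $O(v^6)$ correction to $J=\mu rp$.
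3. The outer cutoff acts on $q\sim\mu v^2/L$. Its energy is $O(\mu^2v^4/L)=O(\mu\nu v^8)$.

We conclude that

$$M_0(d,J)=m_0+H_{\rm 2PN}\big|_{p=J/\mu r}+O(m_0v^8). \tag{21}$$

### D. Dependence on the mass ratio

Let $m_2\to0$ at fixed compactness, $m_1$, $d$ and $P/m_2$, without expanding in $v$. Outside the zone of the NS, the data become an $O(m_2)$ perturbation of the static Schwarzschild slice. In addition,

$$\bar a_2=a_2+O(m_2),\qquad\mathbf p_2=-\mathbf P+O(m_2^2),\qquad J=Pd+O(m_2^2),\qquad r=d+O(m_2).$$

The choice (5) therefore becomes exact for the NS, and so does (16).

Multiply the linearized Hamiltonian constraint by the static lapse and integrate. As in Lemma 2, the metric perturbation contributes only the surface terms $\delta M_0-\delta M_+$. The term $\hat A^2$ is $O(m_2^2)$, and the NS contributes $\alpha_0(d)E_2$. Since $M_+=m_1$,

$$M_0=m_1+\frac{1-m_1/2d}{1+m_1/2d}\Big[m_2^2+\frac{J^2}{d^2a_2^4}\Big]^{1/2}+O(m_2^2). \tag{22}$$

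This is the exact geodesic potential at areal radius $da_2^2$. It holds at every speed for which the slice of Lemma 1 exists.

The conservative Hamiltonian $H(r,J)$ of general relativity also satisfies (21) and (22). Its difference from $M_0-m_0$ thus begins at order $v^8$ and has no term linear in $m_2$:

$$M_0(d,J)=m_0+H(r,J)+O(\mu\nu v^8). \tag{23}$$

## IV. RESULTS

### A. Binding energy and total angular momentum

At fixed $J$, the Hamiltonian has a nondegenerate minimum at $r=r_{\rm circ}(J)$, where $r^2\partial_r^2H\simeq\mu v^2$. Equation (23) then places our quasiequilibrium at

$$r=r_{\rm circ}(J)\,[1+O(\nu v^6)]. \tag{24}$$

By (11), the angular velocity in the hydrostatic equations is $dM_0/dJ$. It therefore has the same relative accuracy.

Extremizing (19) and (22) and eliminating $r$ gives

$$\frac{E_b}{\mu}=\frac{1-2v^2}{\sqrt{1-3v^2}}-1+\frac{\nu}{24}v^4-\Big(\frac{19\nu}{16}-\frac{\nu^2}{48}\Big)v^6+O(\nu v^8), \tag{25}$$

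$$\frac{J}{\mu m_0}=\frac{1}{v\sqrt{1-3v^2}}+\frac{\nu}{6}v-\Big(\frac{19\nu}{8}-\frac{\nu^2}{24}\Big)v^3+O(\nu v^5). \tag{26}$$

These agree with the known circular-orbit relations [18] through 2PN order, and to all orders as $\nu\to0$. Neither relation was imposed on the data.

### B. Eccentricity

For an evolution, we hold $P_r=\mathbf n\cdot\mathbf P$ at a prescribed value in the variational problem. We first find the appropriate value and then bound the effect of the initial transient.

**Radial momentum.** As a reference, take the noneccentric inspiral that has the same $J$ at $t=0$. In the ADMTT gauge, the bodies couple to the TT field through $-\frac12\int q^{\rm TT}_{ij}\mathcal S_{ij}\,d^3x$. The leading reactive field is uniform and equals $-\frac45\dddot I_{ij}$, where $I_{ij}=\mu r^2[n_in_j]^{\rm STF}$ [17].

Let $\mathbf b$ be the tangential unit vector. For a circular orbit,

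$$q^{\rm reac}_{ij}=\tfrac{16}{5}\nu v^5\,(n_ib_j+b_in_j).$$

Hamilton's equation gives $\dot r=p_r/\mu-\frac{16}5\nu v^6$. The quadrupole formula gives $\dot r=-\frac{64}5\nu v^6$ [19]. We therefore set

$$P_r=-\tfrac{48}{5}\,\mu\nu v^6. \tag{27}$$

This is three quarters of the leading-order value in Ref. [7], where $\dot r$ is related to $p_r$ by the conservative Hamiltonian alone.

The choice (27) affects (24) only through $P_r^2$. The initial canonical positions and momenta thus agree with those of the reference inspiral to relative order $\nu v^6$.

**Transient in the exterior.** The data lack the waves of the earlier inspiral. At leading order, $(\partial_t^2-\Delta)q^{\rm TT}=16\pi\mathcal S^{\rm TT}$. In Fourier space, our solution starts from $16\pi\mathcal S^{\rm TT}_{\mathbf k}(0)/k^2$ with some rate $\dot q_{0\mathbf k}$. The reference solution is

$$16\pi\int_0^\infty\frac{\sin k\tau}{k}\,\mathcal S^{\rm TT}_{\mathbf k}(t-\tau)\,d\tau .$$

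Subtracting and integrating by parts cancels the term proportional to $\mathcal S(0)$. The difference is

$$\delta q_{\mathbf k}(t)=16\pi\int_t^\infty\frac{\cos k\tau}{k^2}\,\dot{\mathcal S}^{\rm TT}_{\mathbf k}(t-\tau)\,d\tau+\dot q_{0\mathbf k}\frac{\sin kt}{k}. \tag{28}$$

Both terms contain a time derivative. Their parts that are singular at the bodies describe uniform motion. These cancel, because each body carries its exact boosted field. The rest has size $\mu v^2\Omega=\nu v^5$ near the binary for $t\lesssim d$.

For $t\gg d$, Kirchhoff's formula expresses the second term as $t$ times a spherical mean of $\dot q_0$. At distance $t$, one has $\dot q_0=O(\mu v^3/t^2)$. This term is therefore $O(\nu v^5d/t)$.

The first term contributes to the Hamiltonian a multiple of

$$\int_t^\infty d\tau\int_0^\infty dk\,G(k)\cos k\tau ,$$

where $G$ is the angular average of $\dot{\mathcal S}^{\rm TT}_{\mathbf k}(t-\tau)\cdot\mathcal S^*_{\mathbf k}(t)$. At large $k$, the phases in $G$ involve only distances between the bodies, so they do not contribute for $\tau\gg d$. At small $k$, $G=O(\Omega\mu^2v^4)$, and it varies on the scale $1/d$.

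Two integrations by parts bound the $k$ integral by $O(\Omega\mu^2v^4d/\tau^2)$. The total perturbation of the Hamiltonian thus satisfies

$$\delta H=\mu v^2\times O\big(\nu v^5\min\{1,d/t\}\big).$$

The same bound holds for its derivatives with respect to positions and momenta, scaled by $d$ and $\mu v$. The eccentricity changes at a rate $O(\Omega\,\delta H/\mu v^2)$. Since $\Omega d\sim v$, the accumulated change is $O(\nu v^6)$, up to a logarithm.

The outer cutoff adds a field of size $\mu v^2/L=O(\nu v^6)$. It varies on the time scale $L\gg1/\Omega$ and is not resonant with the orbit. Its effect is also $O(\nu v^6)$.

**Transient in the body zones.** By Sec. III B, each body differs from an exact boosted solution by at most $\epsilon=O(m_1m_2/d^2)=O(\nu v^4)$. Relaxation can displace it by $O(R_A\epsilon)$ and can radiate momentum $O(m_A\epsilon^2)$. Relative to $d$ and $\mu v$, these are $O(\nu v^6)$ and $O(\nu v^7)$.

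Combining the estimates, we obtain

$$e=O(\nu v^6) \tag{29}$$

for the choice (27). If $P_r=0$ instead, the mismatch in radial momentum gives $e=\frac{48}5\nu v^5+O(\nu v^6)$.

### C. Comparison with conformally flat data

Conformal flatness is usually said to fail at 2PN order [8]. That counting treats the compactness as small. At fixed compactness, the failure occurs one order earlier in $v$. We show this at leading order in the compactness.

A star with velocity $\mathbf v_2$ generates the field $q^{\rm TT}_{\mathbf k}=16\pi\rho_{\mathbf k}(v_{2i}v_{2j})^{\rm TT}/k^2$. This field minimizes

$$\frac1{64\pi}\int(\partial q^{\rm TT})^2d^3x-\frac12\int q^{\rm TT}_{ij}\mathcal S_{ij}\,d^3x .$$

Let $\theta$ be the angle between $\mathbf k$ and $\mathbf v_2$. Omitting the field raises the energy by

$$\Delta E=4\pi\int\frac{d^3k}{(2\pi)^3}\frac{|\rho_{\mathbf k}|^2}{k^2}\,\frac{v_2^4\sin^4\theta}{2}=\kappa\,m_2v_2^4,\qquad\kappa=\frac{8|E_{\rm grav}|}{15m_2}. \tag{30}$$

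Here $E_{\rm grav}$ is the Newtonian self-energy of the star. For a $\Gamma=2$ polytrope, $\kappa=2m_2/5R_2$.

A Bowen-York BH has an analogous excess [20]. Its effects below carry powers of $X_2$ in place of $X_1$. They cannot cancel those of the star at large mass ratio, and we display only the latter.

Put $v_2=X_1v$. The stationary value of $M_0-\Omega J$ changes by $\Delta E\propto\Omega^{4/3}$, so $\delta J=-\frac43\Delta E/\Omega$. At fixed $J$, the same term produces a spurious radial force $4\Delta E/d$. Dividing by $J=\mu v^2/\Omega$ and by the Newtonian force $\mu v^2/d$, we find

$$\frac{\delta J}{J}=-\frac43\kappa X_1^3v^2,\qquad e=4\kappa X_1^3v^2. \tag{31}$$

The deficit found by KST has this sign and also grows with the mass ratio. A quantitative comparison would require the strong-field value of $\kappa$, which we have not computed.

Prescribing the exact inspiral momenta removes the eccentricity in (31), but the star still recoils as its field builds up. The emitted wave has initial data $-q^{\rm TT}$ and $\mathbf v_2\cdot\nabla q^{\rm TT}$. Its momentum is

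$$\frac1{32\pi}\int\frac{d^3k}{(2\pi)^3}\,\mathbf k\,(\mathbf k\cdot\mathbf v_2)\,|q^{\rm TT}_{\mathbf k}|^2=\frac27\,\Delta E\,\mathbf v_2 ,$$

because the average of $\cos^2\theta$ with weight $\sin^4\theta$ is $1/7$. The star slows by $\frac27\kappa v_2^5$, which gives $e=\frac47\kappa X_1^5v^4$. Raising the PN order of the prescribed momenta does not remove this term.

The leading orders are collected below.

| Data | Relative error of $E_b(J)$ | Eccentricity without trial evolutions |
|---|---|---|
| Conformally flat quasiequilibrium | $v^2$ | $v^2$ |
| Conformally flat, exact inspiral momenta | $v^2$ | $v^4$ |
| Present formulation | $\nu v^6$ | $\nu v^6$ |

Only in the last row do the errors vanish in the test-mass limit.

## V. SUMMARY

We have formulated BH-NS quasiequilibria with the conformally curved puncture data (5)–(7). The slice is maximal, and no equation is singular where the lapse vanishes. Equation (15) fixes the center of mass and the lapse parameter, and the sequences satisfy the first law exactly.

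The binding energy and angular momentum are given by (25) and (26), with relative error $O(\nu v^6)$. With the radial momentum (27), the eccentricity has the same order. Compared with conformally flat quasiequilibria, both are improved by two PN orders and a factor $\nu$.

These accuracy statements are asymptotic and rest on the assumptions of Sec. III A. We have not proved that the expansions converge, and we have not solved the equations numerically. For $m_1/m_2=3$ and $m_0\Omega=0.025$, the model of Ref. [5], one has $\nu v^6\simeq1.2\times10^{-4}$. The coefficient of this term is undetermined, so whether the data match the eccentricity reached there by iteration must be tested by simulation. BH spin and the tidal part of the conformal metric are left for future work.
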